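\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\Em}{\operatorname{Em}}
\newcommand{\swe}{\overset{s}{\sim}}

\title{A short proof of a necessary condition for strong c-Wilf equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two permutations $\pi,\tau\in\mfS_m$ are \emph{strongly c-Wilf equivalent} if their numbers of occurrences as consecutive patterns are equidistributed on every symmetric group. Dwyer and Elizalde proved that this forces $|\pi_m-\pi_1|=|\tau_m-\tau_1|$. We give a self-contained proof in which their asymptotic analysis of auxiliary posets is replaced by two direct counts of arrays with increasing rows. The proof also gives an explicit threshold in their comparison of cluster numbers. Finally, we use the same arrays to shorten the proof of the theorem of Lee and Sah that the pair $(\pi_1,\pi_m)$ is itself an invariant, up to reversal and complementation.
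\end{abstract}

\section{Introduction and summary of results}

Since the work of Elizalde and Noy~\cite{EN03}, a basic problem about consecutive patterns has been to decide when two of them are equidistributed. No general criterion is known, but one can ask which features of a pattern are determined by its distribution. This paper is about the first and last entries.

\medskip

Let $\mfS_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, written as words, and fix $m\ge2$. An \emph{occurrence} of $\pi\in\mfS_m$ in $\sigma\in\mfS_n$ at position $i$ is a factor $\sigma_i\dots\sigma_{i+m-1}$ whose entries are in the same relative order as those of $\pi$. We write $\Em(\pi,\sigma)$ for the set of these positions.

\begin{defn}
We call $\pi,\tau\in\mfS_m$ \emph{strongly c-Wilf equivalent}, and write $\pi\swe\tau$, if for every $n$ the statistics $|\Em(\pi,\cdot)|$ and $|\Em(\tau,\cdot)|$ have the same distribution on $\mfS_n$.
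\end{defn}

Our main purpose is to give a simple proof of the following theorem of Dwyer and Elizalde.

\begin{thm}[{\cite[Theorem 1.9]{DE}}]\label{thm:main}
Any two strongly c-Wilf equivalent patterns $\pi,\tau\in\mfS_m$ satisfy
$$|\pi_m-\pi_1|=|\tau_m-\tau_1|.$$
\end{thm}

A pattern is in \emph{standard form} if $\pi_1<\pi_m$ and $\pi_1+\pi_m\le m+1$. Reversal and complementation preserve the equivalence class and bring any pattern to this form, in which the absolute values above can be dropped. The following strengthening was conjectured in~\cite{DE}, extending a conjecture from~\cite{E13}, and proved by Lee and Sah.

\begin{thm}[\cite{LS}]\label{thm:LS}
Any two strongly c-Wilf equivalent patterns $\pi,\tau\in\mfS_m$ in standard form satisfy $(\pi_1,\pi_m)=(\tau_1,\tau_m)$.
\end{thm}

For $k\ge1$, let $r_k^\pi$ be the number of permutations of length $n=1+k(m-1)$ that have occurrences of $\pi$ at the $k$ positions
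\begin{equation}\label{eq:positions}
1,\ m,\ 2m-1,\ \dots,\ 1+(k-1)(m-1),
\end{equation}
and possibly elsewhere. The idea of reading $|\pi_m-\pi_1|$ from the growth of $r_k^\pi$ is due to Dwyer and Elizalde, and we keep it. The work lies in estimating $r_k^\pi$, and we know of two earlier ways to do so. In~\cite{DE}, this number is viewed as counting linear extensions of a poset, which is compared with two auxiliary posets. Their linear extensions are counted exactly, and Stirling's formula is applied to the three resulting expressions. In~\cite{LS}, a sharper estimate is obtained by a longer analysis of a multiple integral.

We use instead the inequalities
$$(k!)^s\le r_k^\pi\le\binom ns^k,\qquad\text{where } s=m-1-|\pi_m-\pi_1|.$$
Once the $k$ occurrences are sorted and written as the rows of an array, the lower bound comes from filling the array by columns, and the upper bound from filling it by rows. The only analytic fact needed afterwards is that $x^j/j!<e^x$ for $x>0$.

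Section~\ref{sec:cluster} proves the small part of the cluster method that we need and introduces the arrays. Section~\ref{sec:growth} completes the proof of Theorem~\ref{thm:main}, including its stronger form~\cite[Theorem 4.1]{DE}. These two sections use no outside results. Section~\ref{sec:ends}, which is not needed for Theorem~\ref{thm:main}, gives a shorter proof of Theorem~\ref{thm:LS}.

\section{The cluster method}\label{sec:cluster}

The following lemma is a standard consequence of the cluster method of Goulden and Jackson~\cite{GJ}, as adapted to permutations in~\cite{EN12,Nak}. We include the proof for completeness.

\begin{lem}\label{lem:invariant}
If $\pi\swe\tau$, then $r_k^\pi=r_k^\tau$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $b_{n,k}=\sum_{\sigma\in\mfS_n}\binom{|\Em(\pi,\sigma)|}{k}$ be the number of permutations of length $n$ with $k$ of their occurrences of $\pi$ marked. These numbers depend only on the equivalence class of $\pi$. Call a marked permutation a \emph{cluster} if each of the $n-1$ gaps between adjacent entries lies inside a marked occurrence, and let $c_{n,k}$ count clusters of length $n$ with $k$ marks (so $c_{1,0}=1$). Cutting every other marked permutation at its first uncovered gap gives
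$$b_{n,k}=c_{n,k}+\sum_{i=1}^{n-1}\sum_{j=0}^k\binom ni\,c_{i,j}\,b_{n-i,k-j}.$$
By induction on $n$, the numbers $c_{n,k}$ also depend only on the class of $\pi$. Each occurrence covers $m-1$ consecutive gaps, so when $n-1=k(m-1)$, the $k$ marked occurrences cover all the gaps exactly when they are at the positions~\eqref{eq:positions}. In this case $c_{n,k}=r_k^\pi$.
\end{proof}

\subsection{Clusters as arrays}\label{sec:arrays}

From now on, $n=1+k(m-1)$ and $s=m-1-|\pi_m-\pi_1|$. Complementing $\pi$ changes neither $r_k^\pi$ nor $s$, so we assume that $a=\pi_1$ is smaller than $b=\pi_m$, and we set $d=b-a$.

Given a permutation counted by $r_k^\pi$, sort its $j$th prescribed occurrence as $x_{j,1}<\dots<x_{j,m}$. The occurrence can be recovered as $x_{j,\pi_1}\dots x_{j,\pi_m}$, and its last entry is the first entry of the next one. Therefore $r_k^\pi$ is the number of $k\times m$ arrays whose set of entries is $[n]$, whose rows increase, and in which
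$$x_{j,b}=x_{j+1,a}\qquad(1\le j<k).$$
Since $n=km-(k-1)$, there are no other repeated entries. These arrays are a way of writing the linear extensions of the cluster posets of~\cite{EN12}; similar descriptions appear in~\cite{BKS,LS}.

Columns $a,\dots,b$, read row by row, form a single increasing sequence of $dk+1$ numbers,
$$x_{1,a}<\dots<x_{1,b}=x_{2,a}<\dots<x_{2,b}=x_{3,a}<\dots<x_{k,b},$$
which we call the \emph{spine}. The remaining $s$ columns are called \emph{outer}.

\section{Growth of cluster numbers}\label{sec:growth}

By Lemma~\ref{lem:invariant}, Theorem~\ref{thm:main} follows from the next statement, which is~\cite[Theorem 4.1]{DE} with an explicit threshold.

\begin{thm}\label{thm:strong}
If $\pi,\tau\in\mfS_m$ and $|\pi_m-\pi_1|>|\tau_m-\tau_1|$, then $r_k^\pi<r_k^\tau$ for every $k\ge e^{2m}$.
\end{thm}

\begin{lem}\label{lem:bounds}
For every $\pi\in\mfS_m$ and $k\ge1$,
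$$(k!)^s\le r_k^\pi\le\binom ns^k.$$
\end{lem}

\begin{proof}
{\sl Upper bound:} An array is determined by the set of $s$ outer entries in each of its $k$ rows, because the rows increase and the unused numbers must fill the spine in increasing order.

\medskip

\noindent{\sl Lower bound:} Cut $[n]$ into consecutive intervals: first $a-1$ of size $k$, then one of size $dk+1$, and then $m-b$ of size $k$. Assign them, in this order, to columns $1,\dots,a-1$, to the spine, and to columns $b+1,\dots,m$. Fill the spine in increasing order, and each outer column in any of the $k!$ possible orders. All the rows then increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The inequality $x^j/j!<e^x$ gives $k!>(k/e)^k$ and $\binom ns\le(mk)^s/s!<e^mk^s$. As $s<m$, Lemma~\ref{lem:bounds} yields
$$e^{-m}k^s<(r_k^\pi)^{1/k}<e^mk^s.$$
The same bounds hold for $\tau$, with $s$ replaced by some $s'\ge s+1$. Hence, for $k\ge e^{2m}$,
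\[
(r_k^\pi)^{1/k}<e^mk^s\le e^{-m}k^{s'}<(r_k^\tau)^{1/k}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{ex}
For $\pi=25134$ and $k=3$, the intervals in the lower bound are $\{1,2,3\}$, $\{4,\dots,10\}$ and $\{11,12,13\}$. Here is one of the $(3!)^2$ resulting arrays, with its permutation:
$$\begin{array}{c|ccc|c}
2&4&5&6&13\\
3&6&7&8&11\\
1&8&9&10&12
\end{array}
\qquad\longleftrightarrow\qquad
4\ 13\ 2\ 5\ 6\ 11\ 3\ 7\ 8\ 12\ 1\ 9\ 10.$$
\end{ex}

\section{Recovering the first and last entries}\label{sec:ends}

Theorem~\ref{thm:LS} requires a finer estimate. Lee and Sah~\cite{LS} determine $r_k^\pi$ up to a factor polynomial in~$k$, by enlarging the cluster poset and integrating over the $k+1$ endpoints of the occurrences. They then use a change of variables by an inverse incomplete beta function, a case analysis, and Dirichlet integrals. We borrow their probabilistic starting point and their weight function, but integrate over the whole spine. The integrand is then nearly symmetric, which makes those steps unnecessary.

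Keep the notation of Section~\ref{sec:arrays}, and let $\alpha=a-1$ and $\beta=m-b$, so that $\alpha+\beta=s$. Define
$$w(y)=y^{\alpha/d}(1-y)^{\beta/d},\qquad
B=\int_0^1w(y)\,dy=\frac{\Gamma(\alpha/d+1)\,\Gamma(\beta/d+1)}{\Gamma(s/d+2)}.$$
The next lemma is an explicit form of the main estimate of~\cite{LS}.

\begin{lem}\label{lem:fine}
For every $k\ge1$,
$$\frac12\left(\frac{B}{6dk}\right)^{s+1}\frac{B^{dk}}{(dk)!}\ \le\ \frac{(\alpha!\,\beta!)^k\,r_k^\pi}{n!}\ \le\ \frac{B^{dk}}{(dk)!}.$$
\end{lem}

\begin{proof}
Let $N=dk$, and let $I$ be the middle expression. Identify cell $(j,b)$ with cell $(j+1,a)$ for $1\le j<k$, and fill the resulting $n$ cells with independent uniform numbers from $(0,1)$. The probability that all the rows increase is $r_k^\pi/n!$. Given spine values $y_0<\dots<y_N$, row $j$ increases with probability $y_{(j-1)d}^{\alpha}(1-y_{jd})^\beta/(\alpha!\,\beta!)$, independently of the other rows. Thus
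$$I=\int_{0<y_0<\dots<y_N<1}P^\alpha Q^\beta\,dy_0\cdots dy_N,\qquad\text{where }
P=\prod_{j=1}^ky_{(j-1)d},\quad Q=\prod_{j=1}^k(1-y_{jd}).$$
The $d$ values $y_i$ with $(j-1)d<i\le jd$ lie in $[y_{(j-1)d},y_{jd}]$. Multiplying over $j$ gives
$$P\le\prod_{i=1}^Ny_i^{1/d}\le\frac{P}{y_0},\qquad
Q\le\prod_{i=1}^N(1-y_i)^{1/d}\le\frac{Q}{1-y_N}.$$
With $W=w(y_1)\cdots w(y_N)$, it follows that
$$y_0^\alpha(1-y_N)^\beta\,W\le P^\alpha Q^\beta\le W.$$
By symmetry, the integral of $W$ over $u<y_1<\dots<y_N<v$ equals $\left(\int_u^vw\right)^N/N!$. Hence $I\le B^N/N!$. For the lower bound, let $\varepsilon=B/(6N)$ and keep only the region where $\varepsilon<y_0<2\varepsilon<y_1$ and $y_N<1-\varepsilon$. Using $0\le w\le1$ and Bernoulli's inequality, we get
\[
I\ge\varepsilon^{s+1}\,\frac{(B-3\varepsilon)^N}{N!}
=\varepsilon^{s+1}\left(1-\frac1{2N}\right)^N\frac{B^N}{N!}
\ge\frac{\varepsilon^{s+1}}2\,\frac{B^N}{N!}.\qedhere
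\]
\end{proof}

The remaining step is not new. We follow~\cite{LS} when $d\ge2$, and the case $d=1$ is due to Elizalde~\cite{E13}.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
The equivalence class of $\pi$ determines the numbers $r_k^\pi$ by Lemma~\ref{lem:invariant}, and it determines $d$ and $s$ by Theorem~\ref{thm:main}. It remains to recover $\alpha$, which is at most $s/2$ because $\pi$ is in standard form. If $f$ is strictly concave or strictly convex on the nonnegative integers, then $f(\alpha)+f(s-\alpha)$ is strictly monotone on the integers $0\le\alpha\le s/2$. So it is enough to recover $f(\alpha)+f(\beta)$ for one such $f$ depending only on $d$.

If $d\ge2$, let $f(t)=d\log\Gamma(t/d+1)-\log\Gamma(t+1)$. By Lemma~\ref{lem:fine},
$$\lim_{k\to\infty}\left(\frac{(dk)!\,r_k^\pi}{n!}\right)^{1/k}=\frac{B^d}{\alpha!\,\beta!}=\frac{e^{f(\alpha)+f(\beta)}}{\Gamma(s/d+2)^d}.$$
The classical expansion $(\log\Gamma)''(t+1)=\sum_{i\ge1}(t+i)^{-2}$ shows that $f$ is strictly concave for $t\ge0$:
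$$f''(t)=\sum_{j\ge1}\Bigg(\frac{d}{(t+jd)^2}-\sum_{i=(j-1)d+1}^{jd}\frac1{(t+i)^2}\Bigg)<0.$$

If $d=1$, let $f(t)=\log\binom{2t+1}{t}$. This is strictly convex, since $f(t+1)-f(t)=\log\big(4-\frac2{t+2}\big)$. An array with two rows is specified by interleaving the rows below their common entry, and again above it. Therefore
\[
r_2^\pi=\binom{2\alpha+1}{\alpha}\binom{2\beta+1}{\beta}=e^{f(\alpha)+f(\beta)}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:fine} also shows that the threshold $e^{2m}$ in Theorem~\ref{thm:strong} cannot be replaced by a subexponential function of $m$.

\begin{ex}
Let $m=3d+1$ with $d\ge2$, and take patterns with $(\pi_1,\pi_m)=(d+1,2d+1)$ and $(\tau_1,\tau_m)=(1,d)$. Theorem~\ref{thm:strong} says that $r_k^\pi<r_k^\tau$ for large $k$. The constant $B$ equals $1/6$ for $\pi$ and $(d-1)/(3d)<1/3$ for $\tau$. Since $(2d+1)!\ge4^d\,d!^2$ and $(dk)!\le(dk)^k\,((d-1)k)!$, Lemma~\ref{lem:fine} gives
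$$\frac{r_k^\pi}{r_k^\tau}\ge\frac{1}{2\,(36dk)^{2d+1}}\left(\frac{2^d}{3dk}\right)^k.$$
For large $d$ and $k=\lfloor2^d/(6d)\rfloor$, this is at least $2^{k-1-(d+3)(2d+1)}>1$, so $r_k^\pi>r_k^\tau$ for this value of~$k$.
\end{ex}

\end{document}
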